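\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$\medskip}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\qv}[1]{\langle #1\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{\textbf{A Doob--Meyer Decomposition for $G$-Submartingales}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study submartingales under a $G$-expectation $\E=\sup_{P\in\Theta}E_P$ and answer Peng's question whether such a process is the sum of a $G$-martingale and a nondecreasing process. We first show that a process with $X_t\in L^1_G(\Omega_t)$ is a $G$-submartingale if and only if every $P\in\Theta$ can be continued, after any given time, to a probability in $\Theta$ under which $X$ is an ordinary submartingale. Then we prove that a $G$-submartingale $X\in S^1_G(0,T)$ has a Doob--Meyer decomposition if and only if
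\[
\sup_{|H|\le1}\E\Big[\int_0^TH_t\,dX_t\Big]<\infty,
\]
where $H$ runs over step processes, and we identify the smallest nondecreasing part. This proves a conjecture of Pham and Zhang for processes in Peng's spaces. The method also gives uniqueness for reflected $G$-BSDEs with an upper obstacle. Finally, we show that the two parts cannot always be chosen in $L^1_G$, and that the conjecture is false for general Borel processes.
\end{abstract}

\textbf{MSC-classification}: 60G65; 60G44; 60G48; 60H10

\section{Introduction}

Let $B$ be a $d$-dimensional $G$-Brownian motion on $[0,T]$ under the $G$-expectation $\E=\sup_{P\in\Theta}E_P$, and let $\E_t$ be the conditional $G$-expectation. Soner, Touzi and Zhang (\cite{STZ11}) and Song (\cite{Song11}) proved that a sufficiently integrable $G$-martingale has the form
\begin{equation}\label{intro-mart}
X_t=X_0+\int_0^tZ_r\,dB_r-K_t
\end{equation}
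with $K$ nondecreasing. Li, Peng and Song (\cite{LPS18}) obtained a decomposition of the same form for $G$-supermartingales. In both cases $X$ is a supermartingale under every $P\in\Theta$.

For a $G$-submartingale the situation is different. The inequality $X_s\le\E_s[X_t]$ provides a favourable probability for each pair $s<t$, but this probability may change with the pair. The Doob--Meyer problem, which goes back to Peng (\cite{Peng}), asks whether
\begin{equation}\label{intro-DM}
X=M+A,\qquad M\ \textrm{a $G$-martingale},\quad A\ \textrm{nondecreasing}.
\end{equation}
Matoussi, Possama\"i and Zhou (\cite{MPZ13}) record it as an open problem in connection with reflected equations. Pham and Zhang (\cite{PZ13}) introduced a quasimartingale norm and showed that a process of finite norm is a semimartingale under each $P$. They conjectured that, for a $G$-submartingale of finite norm, the negative variation of the drift is, up to sign, a $G$-martingale. This would give (\ref{intro-DM}), provided that the decompositions under the different $P$ can be aggregated.

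In this paper we solve the problem. The starting point is that one probability can serve all pairs of times (Theorem \ref{thm-select}):

\emph{Suppose that $X_t\in L^1_G(\Omega_t)$ for all $t$. Then $X$ is a $G$-submartingale if and only if, for each $P\in\Theta$ and each $s$, there is $Q\in\Theta$ which agrees with $P$ up to time $s$ and under which $(X_t)_{t\ge s}$ is a submartingale.}

To state the decomposition, set
\begin{equation}\label{var}
\|X\|_{\var}=\sup\Big\{\E\Big[\int_0^TH_t\,dX_t\Big]\ \Big|\ H\ \textrm{a step process},\ |H|\le1\Big\}.
\end{equation}
This is an $L^1$ version of the variation term in the norm of \cite{PZ13}. For variables outside $L^1_G$, conditional expectations are essential suprema, as in \cite{STZ11} and \cite{PZ13} (Definition \ref{def-mart}).

\medskip
$\textbf{1.}$ \emph{Let $X\in S^1_G(0,T)$ be a $G$-submartingale (Section 4).
\begin{itemize}
\item[i)] $X$ has a decomposition (\ref{intro-DM}) with $\E[A_T]<\infty$ if and only if $\|X\|_{\var}<\infty$.
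\item[ii)] In that case there are $Z\in H^1_G(0,T)$ and nondecreasing processes $K,A$, not depending on $P$, such that
\[
X_t=X_0+\int_0^tZ_r\,dB_r-K_t+A_t,
\]
where $-K$ is a $G$-martingale and $dK$, $dA$ are mutually singular. This $A$ is the smallest possible nondecreasing part.
\end{itemize}}

$\textbf{2.}$ \emph{The statement is sharp in three respects (Section 5).
\begin{itemize}
\item[i)] A bounded $G$-submartingale in $S^1_G(0,T)$ may have $\|X\|_{\var}=\infty$.
\item[ii)] There is a $G$-submartingale in $S^1_G(0,T)$, with uniformly bounded total variation, which has no decomposition with $M_T\in L^1_G(\Omega_T)$.
\item[iii)] There is a Borel $G$-submartingale with $1$-Lipschitz paths which has no decomposition at all. So the conjecture of \cite{PZ13} fails without a regularity assumption in $\omega$.
\end{itemize}}

As an application, we prove that a reflected $G$-BSDE with an upper obstacle has at most one solution (Theorem \ref{thm-refl}). Li and Peng (\cite{LP20}) constructed a solution and showed that it is the largest one. Li and Song (\cite{LS21}) obtained uniqueness for a different notion of solution, based on an approximate Skorokhod condition.

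Our method comes from Song's work on the strong law of large numbers (\cite{Song22}). In the proof of Theorem 3.6 there, a probability is chosen to attain the sublinear expectation of a finite sum. This forces it to attain the bound for each term, and weak compactness then yields one probability attaining all the bounds. We apply this construction to the centred increments of $X$. Section 4 of \cite{Song22} studies the extreme points of $\Theta$, and these are also our tool for aggregation. We combine them with Choquet's theorem and with the link between extremality and martingale representation due to Jacod and Yor (\cite{JY77}).

Compactness is a classical way of producing optimal or viable laws in stochastic control; see \cite{BPQR98} and \cite{NZ15}. Under drift uncertainty, where all the probabilities are equivalent, an analogue of Theorem \ref{thm-select} was used by Ren, Touzi and Zhang (\cite{RTZ20}). For the finer structure of $K$ in (\ref{intro-mart}), which is a separate question, see \cite{PSZ14} and the recent paper \cite{PU26}.

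\section{Basic notions of $G$-expectations}

\subsection{The $G$-expectation and its representing set}

Let $\Omega=C_0([0,T];\R^d)$, let $B$ be the canonical process, and set $\F_t=\sigma(B_r,\ r\le t)$. Fix a nonempty compact convex set $\Sigma$ of positive definite symmetric matrices, and $\lambda>0$ with $\gamma\ge\lambda I$ for all $\gamma\in\Sigma$. Put $G(a)=\frac12\max_{\gamma\in\Sigma}\mathrm{tr}(a\gamma)$.

Let $\Theta$ be the set of probabilities on $\Omega$ under which $B$ is a martingale whose quadratic variation is absolutely continuous, with $d\qv{B}_t/dt\in\Sigma$ a.e. For a Borel function $\xi$ we write $\E[\xi]=\sup_{P\in\Theta}E_P[\xi]$ whenever the right side makes sense. A property holds quasi-surely (q.s.) if it holds $P$-a.s. for all $P\in\Theta$. Set
\[
\Theta(s,P)=\{Q\in\Theta\ |\ Q=P\ \textrm{on}\ \F_s\}.
\]

Let $Lip(\Omega_t)$ consist of the bounded Lipschitz functions of finitely many $B_r$, $r\le t$, and let $L^1_G(\Omega_t)$ be its completion under $\E[|\cdot|]$. Its elements have $\F_t$-measurable versions. We use the following standard facts (\cite{Peng}, \cite{DHP11}, \cite{DNS12}).

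\begin{itemize}
\item[(a)] $\Theta$ is convex and weakly compact, and $\E$ is Peng's $G$-expectation on $L^1_G(\Omega_T)$. For $\xi\in L^1_G(\Omega_T)$, the map $P\mapsto E_P[\xi]$ is continuous on $\Theta$.
\item[(b)] The conditional $G$-expectation $\E_t:L^1_G(\Omega_T)\to L^1_G(\Omega_t)$ satisfies $\E_0=\E$, $\E_s\E_t=\E_s$ for $s\le t$, and
\[
\E_t[\phi\xi+\eta]=\phi\,\E_t[\xi]+\eta\qquad\textrm{for}\ 0\le\phi\in Lip(\Omega_t),\ \eta\in L^1_G(\Omega_t).
\]
\end{itemize}

We also need two results of convex analysis. By Fan's minimax theorem (\cite{Fan53}), if $\mathcal Y$ is a vector space and $J:\Theta\times\mathcal Y\to\R$ is continuous and affine in the first variable and convex in the second, then
\begin{equation}\label{minimax}
\inf_{y\in\mathcal Y}\max_{P\in\Theta}J(P,y)=\max_{P\in\Theta}\inf_{y\in\mathcal Y}J(P,y).
\end{equation}
By Choquet's theorem (\cite{Phelps}), for each $P\in\Theta$ there is a probability $\nu$ on the set $\Theta^e$ of extreme points of $\Theta$ such that
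\begin{equation}\label{choquet}
E_P[\xi]=\int_{\Theta^e}E_Q[\xi]\,\nu(dQ)
\end{equation}
for bounded continuous $\xi$. By the monotone class theorem, (\ref{choquet}) holds for all bounded Borel $\xi$.

\subsection{Processes and $G$-martingales}

We call $X$ adapted if each $X_t$ is q.s. equal to an $\F_t$-measurable variable. We write $X^*=\sup_t|X_t|$, and $|V|_t$ for the total variation of a process $V$ on $[0,t]$.

A step process is a finite sum $H=\sum_iH_i1_{(t_i,t_{i+1}]}$, with real or $\R^d$-valued coefficients whose components lie in $Lip(\Omega_{t_i})$. We write $H\cdot X=\int_0^\cdot H\,dX$. The space $H^p_G(0,T)$ is the completion of the $\R^d$-valued step processes under $\E[(\int_0^T|H_t|^2dt)^{p/2}]^{1/p}$. The space $S^p_G(0,T)$ is the completion, under $\E[(X^*)^p]^{1/p}$, of the processes $\varphi(t,B_{t_1\wedge t},\dots,B_{t_n\wedge t})$ with $\varphi$ bounded and Lipschitz.

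If $Z\in H^1_G(0,T)$, then $Z\cdot B\in S^1_G(0,T)$. Under each $P\in\Theta$ this process is the It\^o integral and is a martingale. A process $X\in S^1_G(0,T)$ has q.s. continuous paths and satisfies $X_t\in L^1_G(\Omega_t)$. Moreover, for partitions $\pi=\{t_i\}$ of $[0,T]$ with mesh $|\pi|\to0$,
\begin{equation}\label{osc}
\E[w_\pi(X)]\to0,\qquad w_\pi(X):=\max_i\sup_{t_i\le t\le t_{i+1}}|X_t-X_{t_i}|.
\end{equation}
Indeed, (\ref{osc}) holds for $B$, hence for the processes generating $S^1_G(0,T)$, and it passes to the completion.

\begin{definition}\label{def-mart}
An adapted process $X$ with $\E[|X_t|]<\infty$ for all $t$ is a $G$-submartingale if, for all $P\in\Theta$ and $s\le t$,
\[
X_s\le\esssup_{Q\in\Theta(s,P)}E_Q[X_t|\F_s],\quad P\textrm{-a.s.}
\]
It is a $G$-martingale if equality always holds.
\end{definition}

When $X_t\in L^1_G(\Omega_t)$, the right side equals $\E_s[X_t]$ by Lemma \ref{lem-attain} below, so these are Peng's notions. A $G$-martingale is a supermartingale under every $P\in\Theta$, since $P\in\Theta(s,P)$.

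\begin{definition}\label{def-DM}
A Doob--Meyer decomposition of $X$ is an identity $X=M+A$, where $M$ is a $G$-martingale and $A$ is an adapted process with q.s. continuous nondecreasing paths, $A_0=0$ and $\E[A_T]<\infty$.
\end{definition}

Under a fixed $P$, stochastic calculus is performed in the usual augmentation of $(\F_t)$. For a continuous adapted process with integrable supremum, the submartingale property is the same in the two filtrations. The uniqueness of the classical Doob--Meyer decomposition gives the following fact.

\begin{itemize}
\item[(c)] A continuous submartingale with integrable supremum and paths of finite variation is a.s. nondecreasing.
\end{itemize}

\section{$G$-submartingales and ordinary submartingales}

The first lemma is the representation of $\E_s$ from \cite{STZ11}, with the supremum attained. Part i) is the continuous-time counterpart of Lemma 4.7 in \cite{Song22}. We include the short proof.

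\begin{lemma}\label{lem-attain}
Let $\xi\in L^1_G(\Omega_T)$ and $s\in[0,T]$.
\begin{itemize}
\item[i)] For each $Q\in\Theta$, we have $E_Q[\xi|\F_s]\le\E_s[\xi]$, $Q$-a.s.
\item[ii)] For each $P\in\Theta$, there is $Q\in\Theta(s,P)$ with $E_Q[\xi|\F_s]=\E_s[\xi]$, $Q$-a.s.
\end{itemize}
\end{lemma}

\begin{proof}
For $0\le\phi\in Lip(\Omega_s)$, property (b) gives
\[
E_Q[\phi(\xi-\E_s[\xi])]\le\E[\phi(\xi-\E_s[\xi])]=0.
\]
This proves i).

For ii), set $J(Q,\phi)=E_Q[\xi-\phi]+E_P[\phi]$ for $Q\in\Theta$ and $\phi\in Lip(\Omega_s)$. Then
\[
\max_{Q\in\Theta}J(Q,\phi)=\E[\E_s[\xi]-\phi]+E_P[\phi]\ge E_P[\E_s[\xi]].
\]
By (\ref{minimax}), there is $Q\in\Theta$ such that $J(Q,\phi)\ge E_P[\E_s[\xi]]$ for all $\phi$. As $Lip(\Omega_s)$ is a linear space, this forces $E_Q[\phi]=E_P[\phi]$ for all $\phi$, that is, $Q\in\Theta(s,P)$. Taking $\phi=0$ gives $E_Q[\xi]\ge E_Q[\E_s[\xi]]$. Hence the inequality in i) is an equality.
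\end{proof}

\begin{theorem}\label{thm-select}
Let $X_t\in L^1_G(\Omega_t)$ for each $t\in[0,T]$. Then $X$ is a $G$-submartingale if and only if, for every $P\in\Theta$ and $s\in[0,T)$, there is $Q\in\Theta(s,P)$ under which $(X_t)_{s\le t\le T}$ is a submartingale.
\end{theorem}

\begin{proof}
The condition is sufficient by Definition \ref{def-mart}. Conversely, let $X$ be a $G$-submartingale, and fix $P$ and $s$. For a partition $\pi=\{s=t_0<\dots<t_n=T\}$, let $\Theta_\pi$ be the set of $Q\in\Theta(s,P)$ such that
\begin{equation}\label{subm}
E_Q[\phi(X_t-X_r)]\ge0\quad\textrm{for all}\ r<t\ \textrm{in}\ \pi\ \textrm{and}\ 0\le\phi\in Lip(\Omega_r).
\end{equation}
Equivalently, $(X_t)_{t\in\pi}$ is a $Q$-submartingale.

\medskip
\noindent{\bf STEP 1.} $\Theta_\pi$ is not empty.

Set
\[
\eta_i=X_{t_{i+1}}-\E_{t_i}[X_{t_{i+1}}]\in L^1_G(\Omega_{t_{i+1}}),\qquad 0\le i<n.
\]
Then $\E_{t_i}[\eta_i]=0$. Removing the terms one at a time by (b), starting from the last, we get $\E_s[\sum_i\eta_i]=0$. By Lemma \ref{lem-attain} ii), there is $Q\in\Theta(s,P)$ such that
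\[
\sum_iE_Q[\eta_i]=0.
\]
By Lemma \ref{lem-attain} i), each $E_Q[\eta_i|\F_{t_i}]$ is nonpositive. So all of them vanish, and
\[
E_Q[X_{t_{i+1}}|\F_{t_i}]=\E_{t_i}[X_{t_{i+1}}]\ge X_{t_i},\quad Q\textrm{-a.s.}
\]
Thus $Q\in\Theta_\pi$.

\medskip
\noindent{\bf STEP 2.} The sets $\Theta_\pi$ have a common point.

The variables in (\ref{subm}) belong to $L^1_G(\Omega_T)$, and $\Theta(s,P)$ is defined by the equations $E_Q[\phi]=E_P[\phi]$, $\phi\in Lip(\Omega_s)$. By (a), each $\Theta_\pi$ is therefore a closed subset of the compact set $\Theta$. Since $\Theta_{\pi\cup\pi'}\subset\Theta_\pi\cap\Theta_{\pi'}$, STEP 1 shows that these sets have the finite intersection property. Any $Q\in\bigcap_\pi\Theta_\pi$ is as required.
\end{proof}

\section{On the Doob--Meyer decomposition}

\subsection{Extreme points and the martingale part}

In this subsection $X$ need not be a $G$-submartingale. We show that, when $\|X\|_{\var}<\infty$, the semimartingale decompositions of $X$ under the different $P\in\Theta$ all come from one decomposition. We begin with a fixed $P$, as in \cite{PZ13}.

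\begin{lemma}\label{lem-rao}
Let $X\in S^1_G(0,T)$ with $\|X\|_{\var}<\infty$. Under each $P\in\Theta$ we have $X=X_0+N^P+V^P$, where $N^P$ is a continuous martingale, $V^P$ is a continuous adapted process of finite variation, and both start from $0$. Moreover,
\begin{equation}\label{rao}
\sup_{P\in\Theta}E_P[|V^P|_T]=\|X\|_{\var},\qquad\sup_{P\in\Theta}E_P[\qv{N^P}_T^{1/2}]<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Fix $P$. The mean variation of $X$ is the supremum of $E_P[(H\cdot X)_T]$ over simple integrands $|H|\le1$ of the augmented filtration. Step processes give the same supremum. Indeed, we may move the left endpoint of each interval slightly to the right, and then approximate the coefficient a.s. by Lipschitz cylinder functions bounded by $1$. Dominated convergence applies because $X$ is continuous and $E_P[X^*]<\infty$.

By Rao's theorem (\cite{DM82}, Chapter VI), a continuous process with integrable supremum and finite mean variation has a decomposition as stated, and its mean variation is $E_P[|V^P|_T]$. This gives the equality in (\ref{rao}). The second assertion follows from Davis' inequality and $(N^P)^*\le2X^*+|V^P|_T$.
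\end{proof}

\begin{lemma}\label{lem-qv}
Let $X\in S^1_G(0,T)$ with $\|X\|_{\var}<\infty$. There is $q(X)\in L^1_G(\Omega_T)$ such that
\[
q(X)=\qv{N^P}_T^{1/2},\quad P\textrm{-a.s., for every}\ P\in\Theta.
\]
\end{lemma}

\begin{proof}
For a partition $\pi$ of $[0,T]$, set
\[
q_\pi=\Big(\sum_i(X_{t_{i+1}}-X_{t_i})^2\Big)^{1/2}\in L^1_G(\Omega_T),
\]
and put $U_t=X_t-X_{t_i}$ for $t\in(t_i,t_{i+1}]$. Then $|U|\le w_\pi(X)$. By It\^o's formula under $P$,
\[
q_\pi^2-\qv{N^P}_T=2\int_0^TU\,dN^P+2\int_0^TU\,dV^P.
\]
We use $|a-b|\le|a^2-b^2|^{1/2}$ for $a,b\ge0$, then the Burkholder--Davis--Gundy inequality with exponent $1/2$, and then the Cauchy--Schwarz inequality. With a universal constant $c$, they give
\begin{eqnarray*}
E_P\big[\big|q_\pi-\qv{N^P}_T^{1/2}\big|\big]
&\le&c\,E_P\big[w_\pi(X)^{1/2}\big(\qv{N^P}_T^{1/4}+|V^P|_T^{1/2}\big)\big]\\
&\le&c\,\E[w_\pi(X)]^{1/2}\Big(E_P[\qv{N^P}_T^{1/2}]^{1/2}+E_P[|V^P|_T]^{1/2}\Big).
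\end{eqnarray*}
By (\ref{osc}) and (\ref{rao}), the right side tends to $0$ as $|\pi|\to0$, uniformly in $P$. So $q_\pi$ is Cauchy in $L^1_G(\Omega_T)$, and its limit has the stated property.
\end{proof}

If $H$ is an $\R^d$-valued step process, then $H\cdot B$ is a martingale under each $P$. Hence $\|X-H\cdot B\|_{\var}=\|X\|_{\var}$, and $q(X-H\cdot B)$ is defined.

A general $P\in\Theta$ does not have the martingale representation property. Nevertheless, $N^P$ is always a stochastic integral.

\begin{lemma}\label{lem-extreme}
Let $X\in S^1_G(0,T)$ with $\|X\|_{\var}<\infty$. For every $P\in\Theta$, there is a predictable process $Z^P$ such that
\[
N^P=Z^P\cdot B,\qquad E_P\Big[\Big(\int_0^T|Z^P_t|^2dt\Big)^{1/2}\Big]<\infty.
\]
\end{lemma}

\begin{proof}
Write the Kunita--Watanabe decomposition $N^P=Z^P\cdot B+L^P$. Here $L^P$ is a continuous local martingale with $L^P_0=0$ and $\qv{L^P,B}=0$. The integrability of $Z^P$ follows from (\ref{rao}) and $\lambda\int_0^T|Z^P_t|^2dt\le\qv{N^P}_T$. It remains to prove that $L^P=0$.

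\medskip
\noindent{\bf STEP 1.} The case $P\in\Theta^e$.

Let $\tau=\inf\{t\ |\ |L^P_t|=1/2\}\wedge T$, and define $dP_\pm=(1\pm L^P_\tau)\,dP$. These probabilities are equivalent to $P$. Since $\qv{L^P,B}=0$, Girsanov's theorem shows that $B$ is a local martingale under $P_\pm$, with the same bounded quadratic variation. So $P_\pm\in\Theta$.

As $P=(P_++P_-)/2$ is extreme, we have $L^P_\tau=0$, $P$-a.s. Hence $\tau=T$ and the bounded martingale $L^P_{\cdot\wedge\tau}$ vanishes. Thus $L^P=0$.

\medskip
\noindent{\bf STEP 2.} The general case.

Let $\mathcal D$ be the countable set of deterministic $\R^d$-valued step functions with rational values and rational jump times. Choose Borel versions of the variables below, and set
\[
\rho=\inf_{h\in\mathcal D}q(X-h\cdot B).
\]
This Borel function does not depend on $P$. For any $P\in\Theta$ we have, $P$-a.s. and for all $h\in\mathcal D$,
\[
q(X-h\cdot B)^2=\int_0^T(Z^P_t-h_t)^{\top}d\qv{B}_t\,(Z^P_t-h_t)+\qv{L^P}_T.
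\]
Almost every path of $Z^P$ lies in $L^2([0,T];\R^d)$, where $\mathcal D$ is dense, and $d\qv{B}_t/dt$ is bounded. Therefore
\[
\rho^2=\qv{L^P}_T,\quad P\textrm{-a.s., for every}\ P\in\Theta.
\]
By STEP 1, $Q(\rho>0)=0$ for all $Q\in\Theta^e$. By (\ref{choquet}), $P(\rho>0)=0$ for all $P\in\Theta$. Hence $L^P=0$.
\end{proof}

\begin{theorem}\label{thm-agg}
Let $X\in S^1_G(0,T)$. Then $\|X\|_{\var}<\infty$ if and only if
\begin{equation}\label{agg}
X=X_0+Z\cdot B+V,
\end{equation}
where $Z\in H^1_G(0,T)$, $V\in S^1_G(0,T)$ and $\E[|V|_T]<\infty$. The pair $(Z,V)$ is unique, and $\E[|V|_T]=\|X\|_{\var}$.
\end{theorem}

\begin{proof}
Clearly (\ref{agg}) implies $\|X\|_{\var}\le\E[|V|_T]$. Uniqueness follows from the uniqueness of the semimartingale decomposition under each $P$.

Suppose that $\|X\|_{\var}<\infty$. For $P\in\Theta$ and an $\R^d$-valued step process $H$, set
\[
J(P,H)=E_P[q(X-H\cdot B)].
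\]
By Lemma \ref{lem-qv} and (a), $J$ is continuous and affine in $P$. It is convex in $H$, because $N\mapsto\qv{N}_T^{1/2}$ is a seminorm.

For a fixed $P$, step processes are dense among predictable processes in the norm $E_P[(\int_0^T|\cdot|^2dt)^{1/2}]$. So Lemma \ref{lem-extreme} gives $\inf_HJ(P,H)=0$. By (\ref{minimax}), there are step processes $H^n$, independent of $P$, such that
\[
\E[q(X-H^n\cdot B)]\to0.
\]
Moreover,
\[
\Big(\lambda\int_0^T|H^n_t-H^m_t|^2dt\Big)^{1/2}\le q(X-H^n\cdot B)+q(X-H^m\cdot B),\quad\textrm{q.s.}
\]
Hence $H^n$ converges in $H^1_G(0,T)$ to some $Z$.

Under each $P$ we obtain $\qv{N^P-Z\cdot B}_T=0$. Thus the process $V:=X-X_0-Z\cdot B\in S^1_G(0,T)$ equals $V^P$, $P$-a.s. The formula for $\E[|V|_T]$ is (\ref{rao}).
\end{proof}

\subsection{The decomposition theorem}

\begin{theorem}\label{thm-DM}
Let $X\in S^1_G(0,T)$ be a $G$-submartingale. Then $X$ has a Doob--Meyer decomposition if and only if $\|X\|_{\var}<\infty$.

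In that case, let $(Z,V)$ be given by (\ref{agg}), and let
\[
A_t=\tfrac12(|V|_t+V_t),\qquad K_t=\tfrac12(|V|_t-V_t)
\]
be the positive and negative variations of $V$. Then the following hold.
\begin{itemize}
\item[1)] For each $P\in\Theta$ and $s\in[0,T]$, there is $Q\in\Theta(s,P)$ with $K_T=K_s$, $Q$-a.s.
\item[2)] The processes $-K$ and $M:=X_0+Z\cdot B-K$ are $G$-martingales, and $X=M+A$ is a Doob--Meyer decomposition.
\item[3)] If $X=M'+A'$ is any Doob--Meyer decomposition, then $A'-A$ is nondecreasing, q.s.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $X=M'+A'$ is a Doob--Meyer decomposition. Let $P\in\Theta$, and let $H$ be a step process with $|H|\le1$. Since $M'$ is a $P$-supermartingale and $1+H\ge0$, we have $E_P[(H\cdot M')_T]\le E_P[M'_0-M'_T]$. Hence
\[
E_P[(H\cdot X)_T]\le E_P[X_0-X_T]+2E_P[A'_T]\le2\E[X^*]+2\E[A'_T].
\]
So $\|X\|_{\var}<\infty$.

Conversely, suppose that $\|X\|_{\var}<\infty$. By Theorem \ref{thm-agg}, the processes $A$ and $K$ are well defined, adapted, continuous and nondecreasing, with $\E[A_T+K_T]<\infty$.

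1) We may assume $s<T$. Take $Q\in\Theta(s,P)$ from Theorem \ref{thm-select}. Since $Z\cdot B$ is a $Q$-martingale, $V$ is a $Q$-submartingale on $[s,T]$. By (c), $V$ is nondecreasing on $[s,T]$, $Q$-a.s. Its negative variation on this interval is therefore zero.

2) For every $Q\in\Theta(s,P)$ and $t\ge s$,
\[
E_Q[M_t|\F_s]=M_s-E_Q[K_t-K_s|\F_s]\le M_s.
\]
Equality holds for the probability found in 1). So $M$ is a $G$-martingale. The same argument applies to $-K$.

3) Under each $P$, the process $V-A'=M'-X_0-Z\cdot B$ is a continuous supermartingale of finite variation. By (c), it is nonincreasing. Thus $dA'\ge dV$ and $dA'\ge0$ as measures on $[0,T]$. It follows that $dA'\ge(dV)^+=dA$.
\end{proof}

\begin{remark}
\emph{Along dyadic partitions, the sums $\sum_i(V_{t_{i+1}\wedge t}-V_{t_i\wedge t})^+$ belong to $L^1_G(\Omega_t)$ and increase to $A_t$. So $M_t$ is a decreasing limit of elements of $L^1_G(\Omega_t)$. Conditional $G$-expectations of such limits were studied in \cite{HP21}. If $|V|_t\in L^1_G(\Omega_t)$ for all $t$, then the whole decomposition lies in Peng's spaces. Example \ref{ex-qc} shows that in general no decomposition does.}
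\end{remark}

\subsection{Reflected equations with an upper obstacle}

Let $\xi$ be a terminal value and $S$ a continuous adapted process. Let $f(t,\omega,y,z)$ be progressively measurable and Lipschitz in $(y,z)$, with a constant $\kappa$ independent of $(t,\omega)$. Following \cite{LP20}, a solution with data $(\xi,f,S)$ is a triple
\[
(Y,Z,R)\in S^2_G(0,T)\times H^2_G(0,T)\times S^2_G(0,T)
\]
with the following properties.
\begin{itemize}
\item[$\bullet$] $R_0=0$, $R$ has finite variation, and $-R$ is a $G$-submartingale.
\item[$\bullet$] $Y\le S$, and $Y_t=\xi+\int_t^Tf(r,Y_r,Z_r)\,dr-\int_t^TZ_r\,dB_r+R_T-R_t$.
\item[$\bullet$] $-\int_0^\cdot(S_r-Y_r)\,dR_r$ is a nonincreasing $G$-martingale.
\end{itemize}
A Lipschitz term $g\,d\qv{B}$ in the equation can be absorbed into $f$, since $d\qv{B}_t/dt$ is bounded.

\begin{theorem}\label{thm-refl}
Let $(Y,Z,R)$ and $(Y',Z',R')$ be solutions with data $(\xi,f,S)$ and $(\xi',f',S')$. If $\xi\le\xi'$, $f\le f'$ and $S\le S'$, then $Y\le Y'$, q.s. In particular, there is at most one solution with given data.
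\end{theorem}

\begin{proof}
Fix $P\in\Theta$ and $s<T$. Apply Theorem \ref{thm-select} to $-R$. Together with (c), it gives $Q\in\Theta(s,P)$ such that $dR\le0$ on $[s,T]$, $Q$-a.s.

Set $D=Y-Y'$ and $\hat Z=Z-Z'$. On $\{D>0\}$ we have $Y'<Y\le S\le S'$. The last property of a solution then gives $dR'\ge0$ on this set. Hence $D^+(dR-dR')\le0$ on $[s,T]$, $Q$-a.s.

Since $D_T^+=0$, It\^o's formula for $(D^+)^2$ under $Q$ yields, for $t\in[s,T]$,
\[
(D_t^+)^2+\lambda\int_t^T1_{\{D_r>0\}}|\hat Z_r|^2dr\le2\kappa\int_t^TD_r^+\big(D_r^++|\hat Z_r|\big)dr-2\int_t^TD_r^+\hat Z_r\,dB_r.
\]
The stochastic integral is a martingale, because $D^*$ and $(\int_0^T|\hat Z_r|^2dr)^{1/2}$ are square integrable. By Young's inequality,
\[
E_Q[(D_t^+)^2]\le\Big(2\kappa+\frac{\kappa^2}{\lambda}\Big)\int_t^TE_Q[(D_r^+)^2]\,dr.
\]
Gronwall's lemma gives $D_s\le0$, $Q$-a.s. As $Q=P$ on $\F_s$, this also holds $P$-a.s. Since $P$ and $s$ are arbitrary and $D$ is continuous, $Y\le Y'$, q.s.

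For equal data we get $Y=Y'$. Comparing the martingale and finite variation parts then gives $Z=Z'$ and $R=R'$.
\end{proof}

\section{Some examples}

Let $d=1$ and $\Sigma=[\underline\sigma^2,\overline\sigma^2]$ with $0<\underline\sigma<\overline\sigma$. For $a\in\Sigma$, let $P_a$ be the law of a Brownian motion with variance $a$ per unit time. For $P\in\Theta$, let $P\otimes_sP_a\in\Theta(s,P)$ be the law obtained by following $P$ up to time $s$ and then using independent increments with law $P_a$. Set
\[
C_t=\overline\sigma^2t-\qv{B}_t.
\]
This is a bounded nondecreasing process in $S^1_G(0,T)$. Under $P\otimes_sP_{\overline\sigma^2}$ it is constant on $[s,T]$.

The first example shows that the variation condition is not automatic; compare the examples in \cite{PZ13}.

\begin{example}\label{ex-var}
\emph{Let $F$ be a continuous function with infinite variation on every interval, and set $X_t=F(C_t)$. Then $X$ is bounded and belongs to $S^1_G(0,T)$. Under $P\otimes_sP_{\overline\sigma^2}$ it is constant on $[s,T]$, so it is a $G$-submartingale. Under $P_{\underline\sigma^2}$ it is a deterministic function of infinite variation. Hence $\|X\|_{\var}=\infty$, and $X$ has no Doob--Meyer decomposition.}
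\end{example}

Next we show that, in Theorem \ref{thm-DM}, one has to allow $G$-martingales outside $L^1_G$.

\begin{example}\label{ex-qc}
\emph{Let $T=2$. Define a continuous function $\Phi$ on $[0,\infty)^2$ by
\[
\Phi(0,y)=0,\qquad\Phi(x,y)=x\sin\Big(\frac{\pi(x\wedge y)}{x^2}\Big)\quad\textrm{for}\ x>0,
\]
and set
\[
X_t=-C_t+\Phi(C_{t\wedge1},\,C_t-C_{t\wedge1}).
\]
Then $X\in S^1_G(0,2)$, and $X=-C$ on $[0,1]$. Each function $\Phi(x,\cdot)$ has total variation at most $\pi$, so $|X|_2\le2(\overline\sigma^2-\underline\sigma^2)+\pi$. As in Example \ref{ex-var}, $X$ is a $G$-submartingale. So Theorem \ref{thm-DM} applies.}

\emph{Suppose that $X=M+A$ is a Doob--Meyer decomposition with $M_2\in L^1_G(\Omega_2)$. Since $\E[M_2]=M_0=0$, property (a) gives $P^*\in\Theta$ with $E_{P^*}[M_2]=0$. Then the $P^*$-supermartingale $M$ is a martingale, and so $E_{P^*}[X_t]\ge0$ for all $t$. Taking $t=1$, we get $C_1=0$, $P^*$-a.s., and hence $X=-C$ on $[0,2]$. Taking $t=2$, we get $C_2=0$. By L\'evy's theorem, $P^*=P_{\overline\sigma^2}$.}

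\emph{Now let $a_n=\overline\sigma^2-\frac1{2n}$, with $n$ large enough that $a_n\in\Sigma$. Under $P_{a_n}$,
\[
X_t=-\frac{t}{2n}+\frac{1}{2n}\sin\big(2\pi n(t-1)\big),\qquad t\in[1,2].
\]
So $X$ falls by at least $1/n$ over each of $n$ disjoint deterministic intervals. The same is true of $M=X-A$. Over the remaining intervals, the expected increments of $M$ are nonpositive. Thus $E_{P_{a_n}}[M_2]\le-1$. But $P_{a_n}\to P^*$ weakly and $E_{P^*}[M_2]=0$, which contradicts (a).}
\end{example}

The last example shows that the regularity of $X$ in $\omega$ cannot be dropped from Theorems \ref{thm-select} and \ref{thm-DM}.

\begin{example}\label{ex-borel}
\emph{Let $T=1$. Choose distinct numbers $a_1,a_2,\ldots\in\Sigma$, and fix a progressively measurable version of $\qv{B}$. Let $\ell_t$ be the largest $r\in[0,t]$ such that $\qv{B}$ is affine on $[t-r,t]$. Put $h_t=1$ if, for some $k$, the slope on $[t-\ell_t,t]$ is $a_k$ and $\lfloor k\ell_t\rfloor$ is odd. Put $h_t=-1$ otherwise. Set
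\[
X_t=\int_0^th_r\,dr.
\]
This process is adapted and has $1$-Lipschitz paths. In particular, it has finite norm in the sense of \cite{PZ13}, and $\|X\|_{\var}\le1$.}

\emph{The set $\{t\ |\ \ell_t>0\}$ is a countable disjoint union of intervals $(u,v]$, on each of which the slope is constant and $\ell_t=t-u$. If the slope is $a_k$, then $h$ alternates between $-1$ and $1$ on successive pieces of length $1/k$, starting with $-1$. At all other times $h=-1$. Hence the negative variation $K$ of $X$ satisfies
\begin{equation}\label{half}
K_1=\int_0^11_{\{h_r=-1\}}\,dr\ge\frac12,\quad\textrm{q.s.}
\end{equation}}

\emph{Under $P\otimes_sP_{a_k}$, the interval $(s,1]$ is contained in one interval $(u,v]$ of slope $a_k$. So $|X_t-X_s|\le1/k$ for all $t\ge s$. Letting $k\to\infty$, we see that $X$ is a $G$-submartingale.}

\emph{By (\ref{half}), $-K$ is not a $G$-martingale. In fact $X$ has no Doob--Meyer decomposition. If $X=M+A$ were one, then $M$ would be nonincreasing by (c), and $dM\le dX$. This would give $M_1\le-K_1\le-1/2$, q.s., whereas $\E[M_1]=M_0=0$.}

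\emph{The argument applies equally when $s$ is a stopping time. It uses only that the family of probabilities allows a switch to constant volatility. So it also applies to the smaller family in \cite{DHP11}, which consists of the laws of stochastic integrals in a Brownian filtration.}
\end{example}

\renewcommand{\refname}{\large References}
\begin{thebibliography}{99}

\bibitem{BPQR98} Buckdahn, R., Peng, S., Quincampoix, M. and Rainer, C. (1998). Existence of stochastic control under state constraints. \emph{C. R. Acad. Sci. Paris S\'er. I} 327, 17--22.

\bibitem{DM82} Dellacherie, C. and Meyer, P.-A. (1982). \emph{Probabilities and Potential B}. North-Holland.

\bibitem{DHP11} Denis, L., Hu, M. and Peng, S. (2011). Function spaces and capacity related to a sublinear expectation: application to $G$-Brownian motion paths. \emph{Potential Anal.} 34, 139--161.

\bibitem{DNS12} Dolinsky, Y., Nutz, M. and Soner, H. M. (2012). Weak approximation of $G$-expectations. \emph{Stochastic Process. Appl.} 122, 664--675.

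\bibitem{Fan53} Fan, K. (1953). Minimax theorems. \emph{Proc. Nat. Acad. Sci. USA} 39, 42--47.

\bibitem{HP21} Hu, M. and Peng, S. (2021). Extended conditional $G$-expectations and related stopping times. \emph{Probab. Uncertain. Quant. Risk} 6.

\bibitem{JY77} Jacod, J. and Yor, M. (1977). \'Etude des solutions extr\'emales et repr\'esentation int\'egrale des solutions pour certains probl\`emes de martingales. \emph{Z. Wahrsch. Verw. Gebiete} 38, 83--125.

\bibitem{LP20} Li, H. and Peng, S. (2020). Reflected backward stochastic differential equation driven by $G$-Brownian motion with an upper obstacle. \emph{Stochastic Process. Appl.} 130.

\bibitem{LPS18} Li, H., Peng, S. and Song, Y. (2018). Supermartingale decomposition theorem under $G$-expectation. \emph{Electron. J. Probab.} 23.

\bibitem{LS21} Li, H. and Song, Y. (2021). Backward stochastic differential equations driven by $G$-Brownian motion with double reflections. \emph{J. Theoret. Probab.} 34.

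\bibitem{MPZ13} Matoussi, A., Possama\"i, D. and Zhou, C. (2013). Second order reflected backward stochastic differential equations. \emph{Ann. Appl. Probab.} 23. arXiv:1201.0746.

\bibitem{NZ15} Nutz, M. and Zhang, J. (2015). Optimal stopping under adverse nonlinear expectation and related games. \emph{Ann. Appl. Probab.} 25.

\bibitem{Peng} Peng, S. (2019). \emph{Nonlinear Expectations and Stochastic Calculus under Uncertainty}. Springer. Earlier version: arXiv:1002.4546.

\bibitem{PSZ14} Peng, S., Song, Y. and Zhang, J. (2014). A complete representation theorem for $G$-martingales. \emph{Stochastics} 86. arXiv:1201.2629.

\bibitem{PZ13} Pham, T. and Zhang, J. (2013). Some norm estimates for semimartingales. \emph{Electron. J. Probab.} 18.

\bibitem{Phelps} Phelps, R. R. (2001). \emph{Lectures on Choquet's Theorem}, 2nd ed. Springer.

\bibitem{PU26} Predictability and uniqueness of finite-variation decompositions under $G$-expectation (2026). Preprint, arXiv:2612.08609.

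\bibitem{RTZ20} Ren, Z., Touzi, N. and Zhang, J. (2020). Comparison of viscosity solutions of semilinear path-dependent PDEs. \emph{SIAM J. Control Optim.} 58.

\bibitem{STZ11} Soner, H. M., Touzi, N. and Zhang, J. (2011). Martingale representation theorem for the $G$-expectation. \emph{Stochastic Process. Appl.} 121, 265--287.

\bibitem{Song11} Song, Y. (2011). Some properties on $G$-evaluation and its applications to $G$-martingale decomposition. \emph{Sci. China Math.} 54, 287--300.

\bibitem{Song22} Song, Y. (2022). A strong law of large numbers under sublinear expectations. arXiv preprint, July 2022.

\end{thebibliography}

\end{document}
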